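\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\bI}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{H^1_{0,\sigma}}
\newcommand{\Ls}{L^2_\sigma}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
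\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Leray--Hopf solutions for viscoelastic fluid models\\ without square-integrable stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions obeying the energy inequality for a large class of incompressible viscoelastic fluid models without stress diffusion, for all data of finite energy. The known compactness proofs need the elastic stress in $L^2$. Ours needs only that relaxation dissipates faster than $e\ln e$ in two dimensions and faster than $e^{4/3}$ in three, where $e$ is the elastic energy density. No convexity is assumed, and weak-strong uniqueness holds. The main tool is an energy inequality along almost every particle path.

The result applies to the Oldroyd-B model with regularized energy, for which only energy-variational solutions were available, and to the Peterlin model. In the plane it covers the whole power-law family between the Giesekus and Oldroyd-B models except its Oldroyd-B endpoint, and it reaches that endpoint up to a logarithmic factor in the relaxation rate.
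\end{abstract}

\noindent\textbf{MSC2020:} 35Q35, 35D30, 76A10.\\
\textbf{Keywords:} viscoelastic fluids, weak solutions, propagation of compactness, weak-strong uniqueness, Oldroyd-B.

\section{Introduction}
A polymer solution responds to deformation partly as a viscous liquid and partly as an elastic solid whose stress fades with time. Rate-type models record this memory in a symmetric positive definite tensor $\bB$, which is transported and stretched by the velocity $v$:
\begin{subequations}\label{model}
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla p-\mu\Delta v-\nabla\cdot\bS(\bB)&=f,\qquad\nabla\cdot v=0,\label{modelv}\\
\partial_t\bB+(v\cdot\nabla)\bB-2[(\nabla v)_\skw\bB]_\sym-\alpha[(\nabla v)_\sym\bB]_\sym+R(\bB)&=0.\label{modelB}
\end{align}
\end{subequations}
Here $\mu>0$ and $\alpha\in\R$, the value $\alpha=2$ giving the upper convected derivative. The stress is $\bS=\alpha De(\bB)\bB$ for an isotropic energy density $e$. With no-slip boundary conditions, smooth solutions satisfy
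\begin{equation}\label{balance}
\ddt\int_\Omega\frac12|v|^2+e(\bB)\de x+\int_\Omega\mu|\nabla v|^2+\psi(\bB)\de x=\langle f,v\rangle,\qquad\psi:=De:R.
\end{equation}
The choice $e=\tr\bB$ gives the Oldroyd-B model if $R=\bB-\bI$ and the Giesekus model if $R=\bB^2-\bB$. The usual free energy also contains $-\ln\det\bB$. This term produces no force, and we restore it in Section~\ref{sec:overview}.

The basic question is whether Leray's theorem \cite{Leray} extends to \eqref{model}: does every datum of finite energy have a global weak solution satisfying \eqref{balance} as an inequality? The obstacle is that \eqref{modelB} has no smoothing effect. One remedy is to add stress diffusion \cite{BBM,BLL,CK}. Without it, Lions and Masmoudi \cite{LM} treated the corotational Oldroyd model by propagating compactness from the initial time. Masmoudi carried the method over to the FENE dumbbell model \cite{M13} and to the FENE-P, Giesekus and Phan-Thien--Tanner models \cite{M11}. Complete proofs for the Giesekus model were given by Bul\'\i\v cek, Los, Lu and M\'alek \cite{BLLM,BLM}, and a thermal version is treated in \cite{BLW}. All these proofs use that the stress is bounded in $L^2$ in space and time, so that the power $\bS:\nabla v$ is integrable. For Hookean materials, weak solutions near equilibrium are constructed in \cite{HL,WXY}.

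For models whose stress is less integrable, Agosti, Lasarzik and Rocca \cite{ALR} introduced energy-variational solutions, in which the equations hold up to an error controlled by an energy defect. Their first example is the model of \cite{BBM} with the stress diffusion removed. Its stress is bounded only in $L^{3/2}$. Eiter, Lasarzik and \'Sliwi\'nski \cite{ELS} weakened the assumptions of the abstract theory and showed that the defect can be made arbitrarily small. These works leave open whether it can be removed.

We show that square integrability of the stress is not needed. Let
\begin{equation}\label{Lambda}
\Lambda(s):=s\ln(2+s)\quad\text{if }d=2,\qquad\Lambda(s):=s^{4/3}\quad\text{if }d=3.
\end{equation}
Our main result, Theorem~\ref{thm:main}, gives global Leray--Hopf solutions in bounded Lipschitz domains when, in essence,
\[
|\bS|\le C(1+e)\qquad\text{and}\qquad\psi/\Lambda(e)\to\infty\quad\text{as }e\to\infty.
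\]
The $L^2$ theory corresponds to $\psi\gtrsim e^2$, and the Oldroyd-B model to $\psi\sim e$. The theorem holds for every $\alpha$ and covers the following cases.
\begin{itemize}
\item The model of \cite{BBM,ALR}, where $\psi\sim e^{3/2}$, in two and three dimensions. Its energy defect can therefore be taken to be zero.
\item The relaxation laws $R=\bB^q-\bB^{q-1}$ for all $q>1$ if $d=2$, and for $q>4/3$ if $d=3$. Here $q=2$ is Giesekus and $q=1$ is Oldroyd-B.
\item In two dimensions, the Oldroyd-B model with any relaxation rate that grows faster than $\ln\tr\bB$.
\item The Peterlin model, which does not fit the convexity hypothesis of \cite{ALR}.
\end{itemize}
To our knowledge this is the first large-data compactness theorem for non-diffusive viscoelastic models below the $L^2$ threshold. The Oldroyd-B model itself is not covered, and neither is the second example of \cite{ALR}. For Oldroyd-B, Theorem~\ref{thm:compact} reduces the problem to one a priori estimate.

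As in \cite{LM}, we show that oscillations of $\bB$ cannot appear if they are absent initially. The new difficulty is that the limiting momentum equation cannot be tested with $v$, so that the kinetic and elastic energies cannot be separated in the usual way. We work instead with the local balance of their sum. It contains the flux $\bS v$ but not the power $\bS:\nabla v$, and $\Lambda$ is the growth that makes this flux integrable. We average the balance at scale $r$ around a particle and divide by the square root of the averaged energy. As $r\to0$, the fluxes and the kinetic energy disappear. What remains is an inequality for the elastic energy alone along almost every particle path, and an ODE argument finishes the proof.

Several ingredients are classical. The local energy balance goes back to Scheffer and to Caffarelli, Kohn and Nirenberg \cite{CKN}, and its filtered form to Duchon and Robert \cite{DR}. Renormalization and the commutator argument are due to DiPerna and Lions \cite{DL}. Trading a non-integrable product for a flux is the idea behind the div-curl lemma of \cite{BCM}. The comparison of solutions uses the relative energy method \cite{Daf}, as in \cite{ALR}.

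\section{Preliminaries}
\paragraph*{Notation}
Throughout, $d\in\{2,3\}$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We set $\Omega_\ell=\{x\in\Omega:\dist(x,\partial\Omega)>\ell\}$ and fix a cube $Q_0$ containing the $2$-neighbourhood of $\Omega$. Unless a domain is indicated, $\int$ is taken over $Q_0$ and $\iint$ over $(0,T)\times Q_0$. The mean of $h$ over a cube $Q$ is $\langle h\rangle_Q$. The spaces $\Ls$ and $\Hs$ are the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support in $\Omega$. Their elements are extended by zero, and $(\nabla v)_{ij}=\partial_jv_i$. We fix a smooth radial probability density $\rho$ supported in the open unit ball and write $\rho_r=r^{-d}\rho(\cdot/r)$ and $u^r=\rho_r*u$.

We say that $z'\le g$ \emph{with initial value} $z_0$ if
\[
-\int_0^T\zeta'z\de t-\zeta(0)z_0\le\int_0^T\zeta g\de t\qquad\text{for all }0\le\zeta\in C^1_c([0,T)).
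\]

\begin{lemma}\label{lem:ode}
Let $z,g\in L^1(0,T)$, $z\ge0$, and $z'\le g$ with initial value $z_0$. Then $z(t)\le z_0+\int_0^tg$ for a.e.\ $t$, and $(z^2)'\le2zg$ with initial value $z_0^2$.
\end{lemma}
\begin{proof}
Extend $z$ by $z_0$ and $g$ by $0$ to negative times, and convolve with a mollifier supported in $(0,\tau)$. The regularizations satisfy $z_\tau'\le g_\tau$ and $z_\tau(0)=z_0$. Letting $\tau\to0$ gives the first claim. Hence $z$ is bounded, and we may pass to the limit in $(z_\tau^2)'\le2z_\tau g_\tau$.
\end{proof}

We use the following facts from \cite{DL}; see also \cite{CDL}. A field $v\in L^2(0,T;\Hs)$ has a unique regular Lagrangian flow $X$. For a.e.\ $y$, the curve $X(\cdot,y)$ is an absolutely continuous solution of $\dot X=v(t,X)$ with $X(0,y)=y$. Each $X(t,\cdot)$ is a measure-preserving bijection of $Q_0$ up to null sets. If $u_n$ are solenoidal, supported in a fixed compact subset of $Q_0$, bounded in $L^2(0,T;H^1)$ and convergent to $v$ in $L^2$, then their flows $X_n$ converge to $X$ in measure. We write $(g\circ X)(t,y)=g(t,X(t,y))$.

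\begin{lemma}\label{lem:flow}
In this situation the following holds.
\begin{enumerate}
\item[(a)] For a.e.\ $y\in\Omega$, the curve $X([0,T],y)$ is a compact subset of $\Omega$.
\item[(b)] For measurable $g$ we have $g\circ X_n\to g\circ X$ in measure, and in $L^2$ if $g\in L^2$.
\item[(c)] If $g_n\rightharpoonup g$ in $L^1((0,T)\times Q_0)$, then $g_n\circ X_n\rightharpoonup g\circ X$ in $L^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hardy's inequality, $|v|/\dist(\cdot,\partial\Omega)\in L^2$. This function is therefore integrable along a.e.\ trajectory, and (a) follows from Gronwall's lemma. Part (b) is clear for continuous $g$ and extends by density, since the flows preserve measure. In (c), the sequence $g_n\circ X_n$ is equi-integrable. For continuous $\omega$ we thus have
\[
\iint(g_n\circ X_n)(\omega\circ X)=\iint g_n\omega+o(1)\to\iint(g\circ X)(\omega\circ X).
\]
As $X$ is invertible, this identifies the weak limit.
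\end{proof}

The function $\Lambda$ from \eqref{Lambda} is convex. It enters through the next two lemmas.

\begin{lemma}\label{lem:bilinear}
Let $Q$ be a cube of side $r$, let $h\ge1$ and $g\in H^1(Q)$. With $C$ independent of $Q$,
\[
\int_Qh|g|\le C\langle h\rangle_Q^{1/2}\Big(\int_Q\Lambda(h)\Big)^{1/2}\|g\|_Q,\qquad\|g\|_Q:=\|g\|_{L^2(Q)}+r\|\nabla g\|_{L^2(Q)}.
\]
\end{lemma}
\begin{proof}
By scaling we may take $r=1$. If $d=3$, use $H^1\subset L^6$ and $\|h\|_{6/5}\le\|h\|_1^{1/3}\|h\|_{4/3}^{2/3}$, together with $\|h\|_1\ge1$. If $d=2$, Trudinger's inequality \cite{Tru} gives $\int_Q\exp(g^2)\le C$ when $\|g\|_Q$ equals a suitable constant. Distinguishing whether or not $g^2\le2\ln(2+h)$, we find
\[
h|g|\le h\sqrt{2\ln(2+h)}+|g|\exp(g^2/2).
\]
The first term is estimated by the Cauchy--Schwarz inequality. The second has bounded integral and is absorbed because $h\ge1$.
\end{proof}

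\begin{lemma}\label{lem:flux}
Let $h_n\ge1$ be bounded in $L^\infty(0,T;L^1(Q_0))$, with $\Lambda(h_n)$ equi-integrable in space-time. Let $|s_n|\le Ch_n$ and $s_n\rightharpoonup s$ in $L^1$. Let $g_n$ be bounded in $L^2(0,T;H^1(Q_0))$ and $g_n\to g$ in $L^2$. Then $sg\in L^1$ and $\iint s_ng_n\to\iint sg$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:bilinear} gives $\iint|s_n||g|\le C\|g\|_{L^2H^1}$, and by convexity of $\Lambda$ the same holds for $s$. For $g_n\equiv g$ the claim follows by density of smooth functions. So we may assume $g=0$. Apply Lemma~\ref{lem:bilinear} to $1+\lambda h_n1_{\{h_n>k\}}$ with $\lambda,k\ge1$. This yields
\[
\iint h_n|g_n|\le k\iint|g_n|+C\lambda^{-1/2}\Big(1+C_\lambda\iint_{\{h_n>k\}}\Lambda(h_n)\Big)^{1/2}.
\]
Let first $n$, then $k$, and finally $\lambda$ tend to infinity.
\end{proof}

\section{General existence result}
The proof does not use the tensorial structure of \eqref{modelB}. We therefore consider an internal variable $b$ with values in an open set $\cO\subset\R^N$, and the system
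\begin{subequations}\label{gen}
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla p-\mu\Delta v&=\nabla\cdot(\bS(b)+\bF),\qquad\nabla\cdot v=0,\label{genv}\\
\partial_tb+(v\cdot\nabla)b&=L(b)\nabla v-R(b),\label{genb}
\end{align}
\end{subequations}
with $v=0$ on $\partial\Omega$. By \emph{data of finite energy} we mean $v_0\in\Ls$, a measurable $b_0:\Omega\to\cO$ with $e(b_0)\in L^1(\Omega)$, and $\bF\in L^2_\loc([0,\infty);L^2(\Omega))$. Every force in $L^2_\loc([0,\infty);(\Hs)^*)$ has the form $\nabla\cdot\bF$.

\begin{hypothesis}\label{hyp1}
The maps $e:\cO\to[0,\infty)$, $\bS:\cO\to\R^{d\times d}$, $R:\cO\to\R^N$ and $L:\cO\to\mathcal L(\R^{d\times d},\R^N)$ are smooth. With $\psi:=De\cdot R$ and some $C_0>0$,
\begin{equation}\label{structure}
De(b)\cdot L(b)G=\bS(b):G\quad\text{if }\tr G=0,\qquad|\bS|\le C_0(1+e),\qquad\psi\ge-C_0.
\end{equation}
For every $T$, every trace-free $G\in L^1(0,T;\R^{d\times d})$ and every initial value in $\cO$, the solution of $\dot b=L(b)G-R(b)$ exists in $\cO$ on all of $[0,T]$.
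\end{hypothesis}

\begin{hypothesis}\label{hyp2}
For every $M>0$ there is a constant $C_M$ with $M\Lambda(e)\le\psi+C_M$ on $\cO$.
\end{hypothesis}

\begin{definition}\label{def:LH}
Let $v\in C_w([0,\infty);\Ls)\cap L^2_\loc([0,\infty);\Hs)$ with $v(0)=v_0$, and let $b:[0,\infty)\times\Omega\to\cO$ be measurable. We call $(v,b)$ a \emph{Leray--Hopf solution} if the following holds.
\begin{enumerate}
\item[(i)] For every $t>0$ and every Lipschitz $\varphi$ on $[0,t]\times\Omega$ with $\varphi(\tau)\in\Hs$ for all $\tau$,
\[
\int_\Omega v\cdot\varphi\,\Big|_0^t=\int_0^t\!\!\int_\Omega v\cdot\partial_t\varphi+(v\otimes v-\mu\nabla v-\bS(b)-\bF):\nabla\varphi.
\]
\item[(ii)] For a.e.\ $y\in\Omega$, the curve $b\circ X(\cdot,y)$ is the locally absolutely continuous solution of $\dot b=L(b)(\nabla v\circ X)-R(b)$ with initial value $b_0(y)$.
\item[(iii)] For $s=0$ and a.e.\ $s>0$, and for all $t\ge s$,
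\begin{equation}\label{EI}
\int_\Omega\frac12|v|^2+e(b)\,\Big|_s^t+\int_s^t\!\!\int_\Omega\mu|\nabla v|^2+\psi(b)+\bF:\nabla v\le0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[Eulerian formulation]\label{rem:euler}
Let $\vartheta\in C^1(\cO)$. Differentiating along trajectories and integrating over $y$, we obtain from (ii) that
\[
\partial_t\vartheta(b)+\nabla\cdot(\vartheta(b)v)=D\vartheta(b)\cdot(L(b)\nabla v-R(b))
\]
in distributions, with initial value $\vartheta(b_0)$, whenever $\vartheta(b_0)$, $\vartheta(b)v$ and the right-hand side are integrable. Thus \eqref{genb} holds in the renormalized sense. It holds in distributions as soon as its terms are integrable.
\end{remark}

\begin{theorem}\label{thm:main}
Under Hypotheses~\ref{hyp1} and~\ref{hyp2}, system \eqref{gen} has a global Leray--Hopf solution for all data of finite energy.
\end{theorem}

The solution is a limit of Leray's regularization. Let $\Omega^n$ be the open $1/n$-neighbourhood of $\Omega$, and extend $b_0$ outside $\Omega$ by a constant in $\cO$. For $0\le t\le n$ we solve
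\begin{equation}\label{approx}
\begin{aligned}
\partial_tv_n&=\nabla\cdot\Sigma_n\ \text{ in }(\Hs)^*,&\Sigma_n&:=\mu\nabla v_n+\rho_{1/n}*\bS_n-v_n\otimes\hat v_n+\bF,\\
\partial_tb_n+(\hat v_n\cdot\nabla)b_n&=L(b_n)\nabla\hat v_n-R(b_n)\ \text{ in }\Omega^n,&\hat v_n&:=\rho_{1/n}*v_n,
\end{aligned}
\end{equation}
with initial value $(v_0,b_0)$. The second equation is solved along the flow $X_n$ of $\hat v_n$, which leaves $\Omega^n$ invariant. We write $e_n,\bS_n,\psi_n$ for $e(b_n),\bS(b_n),\psi(b_n)$, extended by zero outside $\Omega^n$. Appendix~A provides a solution with $v_n\in L^2(0,n;\Hs)\cap H^1(0,n;(\Hs)^*)$ and
\begin{equation}\label{EIn}
\int\frac12|v_n|^2+e_n\,\Big|_s^t+\int_s^t\!\!\int\mu|\nabla v_n|^2+\psi_n+\bF:\nabla v_n=0.
\end{equation}

\begin{theorem}[Compactness]\label{thm:compact}
Assume Hypothesis~\ref{hyp1}, and suppose that $\Lambda(e_n)$ is equi-integrable on $(0,T)\times Q_0$ for every $T$. Then there are a subsequence and a Leray--Hopf solution $(v,b)$ such that, on each $(0,T)\times\Omega$, we have $v_n\to v$ in $L^3$, $b_n\to b$ in measure, and $\bS_n\to\bS(b)$ in $L^1$.
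\end{theorem}

The comparison of two states rests on the following inequality, proved in Appendix~B. The function $e$ need not be convex.

\begin{proposition}[Relative energy]\label{prop:rel}
Assume Hypothesis~\ref{hyp1} and let $K\subset\cO$ be compact. There is a smooth $\theta$ on $\cO\times\cO$, equal to $1$ when its first argument is outside a compact set, such that $H(b,\tilde b):=e(b)+\theta(b,\tilde b)$ has the following properties for $b\in\cO$ and $\tilde b\in K$. First,
\begin{equation}\label{Hprop}
H(\tilde b,\tilde b)=0,\qquad H\ge c\min\{1,|b-\tilde b|^2\},\qquad|\partial_{\tilde b}\theta|\le CH^{1/2}.
\end{equation}
Second, for trace-free $G,\tilde G$ the quantity
\[
\dot\theta:=\partial_b\theta\cdot(L(b)G-R(b))+\partial_{\tilde b}\theta\cdot(L(\tilde b)\tilde G-R(\tilde b))
\]
satisfies
\begin{equation}\label{rel}
\dot\theta+\bS(b):\tilde G+\bS(\tilde b):(G-\tilde G)\le C(1+|\tilde G|)H+\psi(b)+\mu|G-\tilde G|^2.
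\end{equation}
\end{proposition}

\begin{corollary}[Weak-strong uniqueness]\label{cor:ws}
Assume Hypothesis~\ref{hyp1}. Let $(\tilde v,\tilde b)$ be a Lipschitz solution of \eqref{gen} on $[0,T]\times\Omega$, with $\tilde v(t)\in\Hs$ and with $\tilde b$ taking values in a compact subset of $\cO$. Then every Leray--Hopf solution with the same data equals $(\tilde v,\tilde b)$ on $[0,T]$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The proof has seven steps. We fix $T$ and pass to subsequences without relabeling. A diagonal argument then covers all $T$.

\medskip\noindent\textit{Step 1: Weak limits.}
By \eqref{EIn} and \eqref{structure}, $v_n$ is bounded in $L^\infty(0,T;\Ls)\cap L^2(0,T;\Hs)$, and hence in $L^{10/3}$. Moreover, $e_n$ is bounded in $L^\infty(0,T;L^1)$ and $\psi_n$ in $L^1$. The equation bounds $\partial_tv_n$ in $L^2(0,T;(H^3\cap\Hs)^*)$. By the Aubin--Lions lemma and equi-integrability,
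\begin{gather*}
v_n\rightharpoonup v\text{ in }L^2(0,T;\Hs),\qquad v_n\to v\text{ in }C_w([0,T];\Ls),\qquad v_n,\hat v_n\to v\text{ in }L^3,\\
e_n\rightharpoonup\bar e,\quad\bS_n\rightharpoonup\bar\bS\quad\text{in }L^1.
\end{gather*}
The limits satisfy $\bar e\in L^\infty(0,T;L^1)$, $\Lambda(\bar e)\in L^1$ and $|\bar\bS|\le C_0(1+\bar e)$. We may also assume that
\[
\psi_n+\mu|\nabla\hat v_n-\nabla v|^2\overset*\rightharpoonup\mathfrak m\quad\text{as measures on }[0,T]\times\overline{Q_0}.
\]
Let $\cD\in L^1$ be the density of the absolutely continuous part of $\mathfrak m$. Since $\psi_n\ge-C_0$, the singular part is nonnegative, so $\mathfrak m\ge\cD\de x\de t$.

Let $X$ be the flow of $v$. The aim of Steps 2--5 is to prove that, for a.e.\ $y\in\Omega$,
\begin{equation}\label{path}
\bar e\circ X(t,y)\le e(b_0(y))+\int_0^t(\bar\bS:\nabla v-\cD)\circ X(\tau,y)\de\tau\qquad\text{for a.e.\ }t.
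\end{equation}
The integrand will be shown to be integrable in time along a.e.\ trajectory, although it need not be integrable in space-time.

\medskip\noindent\textit{Step 2: Local energy balance of the small scales.}
Let $E$ be the fundamental solution of $\Delta$ and $K_r:=E-E^r$, so that $\Delta K_r=\delta_0-\rho_r$. By the mean value property, $K_r$ vanishes outside the ball of radius $r$. Furthermore, $\|K_r\|_{L^2}=Cr^{2-d/2}$, and convolution with $\nabla^2K_r$ is bounded on $L^2$ and $L^3$, uniformly in $r$. This kernel lets us treat the pressure locally.

Fix $\phi\in C_c^\infty(\Omega_r)$. For $u\in\Hs$ and $w=u-u^r$ define
\begin{equation}\label{testfield}
\begin{gathered}
\pi:=K_r*(w\cdot\nabla\phi),\qquad\Phi:=\phi w-(\phi w)^r-\nabla\pi,\\
\mathbb M:=w\otimes\nabla\phi-\nabla(\phi w)^r-\nabla^2\pi.
\end{gathered}
\end{equation}
The field $\Phi$ is solenoidal with compact support in $\Omega$, so $\Phi\in\Hs$. For $u'\in\Ls$ we have $\int u'\cdot\Phi=\int\phi\,(u'-u'^{\,r})\cdot w$. Also,
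\[
\nabla\Phi=\phi\nabla w+\mathbb M=\phi\nabla u+\mathbb N[u],\qquad\mathbb N[u]:=\mathbb M-\phi\nabla u^r.
\]
For fixed $r$ and $\phi$, the linear map $\mathbb N$ is bounded on $L^2$, $L^3$ and $H^1$.

Take $u=v_n$ and $w_n=v_n-v_n^r$. Testing \eqref{approx} with $\Phi$ gives
\[
\ddt\int\frac\phi2|w_n|^2=-\int\Sigma_n:(\phi\nabla v_n+\mathbb N[v_n]).
\]
By \eqref{structure} we also have $\ddt\int\phi e_n=\int e_n\hat v_n\cdot\nabla\phi+\phi(\bS_n:\nabla\hat v_n-\psi_n)$. The sum of the two identities is
\begin{multline}\label{localn}
\ddt\int\phi\Big(\frac12|w_n|^2+e_n\Big)+\int\phi(\mu|\nabla v_n|^2+\psi_n)\\
=\int\Big(e_n-\frac12|v_n|^2\Big)\hat v_n\cdot\nabla\phi-\phi\,\bF:\nabla v_n-\Sigma_n:\mathbb N[v_n]+\bS_n:\mathbb C_n,
\end{multline}
where $\mathbb C_n:=\phi\nabla\hat v_n-\rho_{1/n}*(\phi\nabla v_n)$. This commutator is an integral operator acting on $\nabla v_n$, with kernel $\rho_{1/n}(x-z)(\phi(x)-\phi(z))$. Hence $n\|\mathbb C_n\|_{L^2}+\|\nabla\mathbb C_n\|_{L^2}\le C\|\nabla v_n\|_{L^2}$.

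Let $\phi\ge0$, multiply \eqref{localn} by $0\le\zeta\in C^1_c([0,T))$, integrate and let $n\to\infty$. On the right, $e_n$ and $\bS_n$ are paired with $\hat v_n\cdot\nabla\phi$, $\rho_{1/n}*\mathbb N[v_n]$ and $\mathbb C_n$. These are bounded in $L^2H^1$ and converge in $L^2$, so Lemma~\ref{lem:flux} applies with $h_n=1+e_n$. The other terms on the right converge by Step~1. On the left, Jensen's inequality gives $\int\phi|\nabla\hat v_n|^2\le\int(\rho_{1/n}*\phi)|\nabla v_n|^2$, and so
\[
\liminf_n\iint\zeta\phi(\mu|\nabla v_n|^2+\psi_n)\ge\iint\zeta\phi(\mu|\nabla v|^2+\cD).
\]

From now on $w=v-v^r$, and $\pi,\Phi,\mathbb M$ are given by \eqref{testfield} with $u=v$. Put $c:=(v\cdot\nabla)v^r-((v\cdot\nabla)v)^r$. For a.e.\ $t$, the convective terms in the limit add up to
\[
\int v\otimes v:\nabla\Phi=-\int(v\cdot\nabla)v\cdot\Phi=\int\frac12|w|^2v\cdot\nabla\phi-\phi\,c\cdot w-\pi\tr\big((\nabla v)^2\big).
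\]
Here we used $(v\cdot\nabla)v-((v\cdot\nabla)v)^r=(v\cdot\nabla)w+c$. Define
\[
h_r:=1+\bar e+\frac12|w|^2,\qquad h_r^0:=1+e(b_0)+\frac12|v_0-v_0^r|^2.
\]
We have shown that, for $0\le\phi\in C_c^\infty(\Omega_r)$,
\begin{equation}\label{local}
\Big(\int\phi h_r\Big)'\le\Gamma_r(t;\phi)\quad\text{with initial value }\int\phi h_r^0,
\end{equation}
where the linear functional $\Gamma_r$ is given by
\begin{align*}
\Gamma_r(t;\phi)&:=\int\phi(\bar\bS:\nabla v^r-\cD)+h_r\,v\cdot\nabla\phi\;+\;\Xi_r(t;\phi),\\
\Xi_r(t;\phi)&:=-\int\bar\bS:\mathbb M+(\mu\nabla v+\bF):\nabla\Phi+\phi\,c\cdot w+\pi\tr\big((\nabla v)^2\big).
\end{align*}
Since $v\in L^{10/3}$, the functions $\Lambda(h_r)$ are bounded in $L^1$, uniformly in $r$. Moreover, $h_r$ is bounded in $L^\infty(0,T;L^1)$, and $h_r\to h_0:=1+\bar e$ in $L^1$ as $r\to0$.

\medskip\noindent\textit{Step 3: The error is small for weights adapted to the energy.}
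Let $r$ be small and let $Q$ run through the cubes of a grid of side $r$ that meet $\Omega$. Denote by $Q^*$ the concentric cube of side $3r$, and set $m_Q(t):=\langle h_r(t)\rangle_{Q^*}$. Then $1\le m_Q\le Cr^{-d}$. Fix $t$ and suppose that $\phi\in C_c^\infty(\Omega_r)$ satisfies
\begin{equation}\label{adapted}
|\phi|+r|\nabla\phi|+r^2|\nabla^2\phi|\le A\,m_Q^{-1/2}\quad\text{on }Q^*,\text{ for all }Q.
\end{equation}
We claim that
\begin{equation}\label{error}
|\Xi_r(t;\phi)|\le CA\,\varepsilon_r(t),
\end{equation}
where
\[
\varepsilon_r:=\Big(\|\Lambda(h_r)\|_{L^1}^{1/2}+\|\nabla v\|_{L^2}+\|\bF\|_{L^2}\Big)\Big(\|\nabla w\|_{L^2}+\frac{\|w\|_{L^2}}r\Big)+r\|\nabla v\|_{L^2}^2.
\]
By linearity we may take $A=1$. All kernels in \eqref{testfield} are supported in the ball of radius $r$. Hence
\[
\|\mathbb M\|_Q\le Cm_Q^{-1/2}\big(\|\nabla w\|_{L^2(Q^*)}+r^{-1}\|w\|_{L^2(Q^*)}\big).
\]
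We have $|\bar\bS|\le C_0h_r$ and $\langle h_r\rangle_Q\le3^dm_Q$. In Lemma~\ref{lem:bilinear} the two powers of $m_Q$ therefore cancel, and summation over $Q$ bounds the first term of $\Xi_r$. The second term is bounded by means of $\nabla\Phi=\phi\nabla w+\mathbb M$ and $m_Q\ge1$.

For the third term, note that $c(x)=\int\rho_r(x-z)\nabla v(z)(v(x)-v(z))\de z$. The Cauchy--Schwarz and Poincar\'e inequalities give $\langle|c|^2\rangle_Q^{1/2}\le Cr\langle|\nabla v|^2\rangle_{Q^*}$. Since $\langle|w|^2\rangle_{Q^*}\le2m_Q$, it follows that
\[
\int_Q|\phi\,c\cdot w|\le Cr\int_{Q^*}|\nabla v|^2.
\]
For the fourth term, we have on $Q$
\[
|\pi|\le\|K_r\|_{L^2}\|w\cdot\nabla\phi\|_{L^2(Q^*)}\le Cr^{2-d/2}\cdot r^{-1}m_Q^{-1/2}\cdot r^{d/2}m_Q^{1/2}=Cr.
\]
This proves \eqref{error}.

Because $\rho$ is even, both $\nabla w$ and $w/r$ tend to zero in $L^2((0,T)\times Q_0)$. Consequently,
\begin{equation}\label{eps}
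\varepsilon_r\to0\quad\text{in }L^1(0,T).
\end{equation}
For fixed $r$, every $\phi$ satisfies \eqref{adapted} with $A=C_r\|\phi\|_{C^2}$. Lemma~\ref{lem:bilinear} also bounds $\iint h_r|v|$, uniformly in $r$. Thus $|\Gamma_r(t;\phi)|\le k_r(t)\|\phi\|_{C^2}$ for some $k_r\in L^1(0,T)$.

\medskip\noindent\textit{Step 4: Renormalization along trajectories.}
Fix $\ell>0$ and a measurable set $Y\subset\Omega$ whose trajectories stay in $\Omega_{3\ell}$ up to time $T$. Choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega_\ell$. Let $\kappa$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$, and $\kappa_r=r^{-d}\kappa(\cdot/r)$. Then $|\nabla\kappa|\le\kappa$ and $|\nabla^2\kappa|\le C\kappa$. For small $r$ define
\[
Z_r:=\kappa_r*(\chi h_r),\qquad Z_r^0:=\kappa_r*(\chi h_r^0),\qquad\gamma_r(t,x):=\Gamma_r\big(t;\chi\,\kappa_r(x-\cdot)\big).
\]
For fixed $r$, the functions $Z_r$ and $\nabla Z_r$ are bounded, and $|\gamma_r(t,x)|\le C_rk_r(t)$. Also $Z_r,Z_r^0\ge1/2$ on $\Omega_{3\ell}$. By \eqref{local}, for every $x$ we have $\partial_tZ_r\le\gamma_r$ with initial value $Z_r^0$.

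Fix $0\le\zeta\in C^1_c([0,T))$ and define a bounded function $\omega$ by $\omega\circ X=\zeta1_Y$. Set
\[
a_r:=\omega Z_r^{-1/2},\qquad\phi_r:=\chi\,(\kappa_r*a_r).
\]
Mollify $Z_r$ and $\gamma_r$ in time as in Lemma~\ref{lem:ode}. The mollified $Z_r$ is $C^1$ in $(t,x)$, so we may differentiate its square root along trajectories. We multiply by $2\zeta$, integrate over $(0,T)\times Y$, change variables on the right and remove the mollification. Since $\Gamma_r$ is linear, the result is
\begin{equation}\label{renorm}
-2\int_Y\Big(\int_0^T\zeta'\sqrt{Z_r\circ X}\de t+\zeta(0)\sqrt{Z_r^0}\Big)\de y\le\int_0^T\Gamma_r(t;\phi_r)\de t+\iint a_r\,v\cdot\nabla Z_r.
\end{equation}

The purpose of this choice is the following bound. With $C$ independent of $r$ and $t$,
\begin{equation}\label{weight}
0\le a_r(t,x)\le Cm_Q^{-1/2}\exp\Big(\frac{|x-z|}{2r}\Big)\qquad\text{for all }Q,\ z\in Q^*\text{ and }x\in\R^d.
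\end{equation}
Indeed, if $Q^*\subset\Omega_\ell$, then $Z_r(z)\ge cm_Q$, and $|\nabla\kappa|\le\kappa$ gives $Z_r(x)\ge\exp(-|x-z|/r)Z_r(z)$. Otherwise $|x-z|\ge\ell$ wherever $a_r(t,x)\ne0$, provided $r$ is small. In that case \eqref{weight} follows from $a_r\le C$ and $m_Q\le Cr^{-d}$. Inserting \eqref{weight} into the convolution shows that $\phi_r(t)$ satisfies \eqref{adapted} with $A$ independent of $r$ and $t$.

\medskip\noindent\textit{Step 5: The limit $r\to0$.}
The right-hand side of \eqref{renorm} equals
\begin{equation}\label{split}
\iint\phi_r(\bar\bS:\nabla v^r-\cD)+\int_0^T\Xi_r(t;\phi_r)\de t+\iint h_r(\kappa_r*a_r)\,v\cdot\nabla\chi+I_r[v],
\end{equation}
where
\[
I_r[u]:=\iint\chi h_r\,g_u,\qquad g_u(z):=\int a_r(x)\nabla\kappa_r(x-z)\cdot(u(x)-u(z))\de x.
\]
The second term in \eqref{split} tends to zero by \eqref{error} and \eqref{eps}. The third tends to zero because $\kappa_r*a_r\to0$ uniformly on the support of $\nabla\chi$.

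To treat $I_r$, let $u\in L^2(0,T;H^1(\R^d))$. By \eqref{weight}, for $z\in Q$,
\[
|g_u(z)|+r|\nabla g_u(z)|\le Cm_Q^{-1/2}\Big(|\nabla u(z)|+\int_{\R^d}\exp\Big(-\frac{|x-z|}{2r}\Big)\frac{|u(x)-u(z)|}{r^{d+1}}\de x\Big).
\]
The $L^2$ norm of the bracket is at most $C\|\nabla u\|_{L^2}$. Lemma~\ref{lem:bilinear} and summation over $Q$ yield $|I_r[u]|\le C\|\nabla u\|_{L^2L^2}$, uniformly in $r$. If $u$ is smooth, solenoidal and compactly supported, then
\[
I_r[u]=\iint a_r\big(u\cdot\nabla(\kappa_r*(\chi h_r))-\kappa_r*(u\cdot\nabla(\chi h_r))\big).
\]
This Friedrichs commutator is bounded on $L^1$ uniformly in $r$, and it tends to zero on smooth functions. As $\chi h_r$ converges in $L^1$ and $a_r$ is bounded, $I_r[u]\to0$. Such $u$ approximate $v$ in $L^2H^1$, and $I_r$ is linear. Hence $I_r[v]\to0$.

It remains to treat the first term. Since $Z_r\to\chi h_0$ in $L^1$, both $a_r$ and $\phi_r$ converge boundedly in measure to $a_0:=\omega h_0^{-1/2}$. So $\iint\phi_r\cD\to\iint a_0\cD$, and $(\phi_r\bar\bS)^r\to a_0\bar\bS$ in $L^1$. By \eqref{adapted} we have $|(\phi_r\bar\bS)^r|\le Cm_Q^{1/2}$ on $Q$. This sequence is thus bounded in $L^2$ and converges weakly there. Therefore
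\[
\iint\phi_r\bar\bS:\nabla v^r=\iint(\phi_r\bar\bS)^r:\nabla v\to\iint a_0\bar\bS:\nabla v.
\]
On the left of \eqref{renorm} we use $Z_r\to\chi h_0$ and $Z_r^0\to\chi(1+e(b_0))$ in $L^1$.

Now vary $Y$ and $\ell$, using Lemma~\ref{lem:flow}(a), and let $\zeta$ run through a countable dense set. For a.e.\ $y\in\Omega$ we obtain
\[
\big(2\sqrt{h_0\circ X}\big)'\le\big(h_0^{-1/2}(\bar\bS:\nabla v-\cD)\big)\circ X\quad\text{with initial value }2\sqrt{1+e(b_0(y))}.
\]
The right-hand side is integrable in $(t,y)$, because $h_0^{-1/2}\bar\bS\in L^2$. Lemma~\ref{lem:ode} shows that $\bar e\circ X(\cdot,y)$ is essentially bounded, and then that \eqref{path} holds.

\medskip\noindent\textit{Step 6: Strong convergence.}
Put $\tilde G:=\nabla v\circ X$ and $G_n:=\nabla\hat v_n\circ X_n$. By Lemma~\ref{lem:flow}(c), $G_n\rightharpoonup\tilde G$ in $L^2$. For a.e.\ $y\in\Omega$ we have $\tilde G(\cdot,y)\in L^2(0,T)$. Let $\tilde b(\cdot,y)$ solve $\dot b=L(b)\tilde G-R(b)$ with initial value $b_0(y)$, and define $b$ by $b\circ X=\tilde b$. We must show that $b_n\to b$.

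We first record a property of $\cD$. Suppose that $g_n\rightharpoonup g$ in $L^1(W)$ for a measurable set $W\subset(0,T)\times\Omega$. Then
\begin{equation}\label{minorant}
g_n\le\psi_n\circ X_n+\mu|G_n-\tilde G|^2\ \text{ on }W\quad\Longrightarrow\quad g\le\cD\circ X\ \text{ on }W.
\end{equation}
To see this, extend $g_n$ and $g$ by $-C_0$ outside $W$. By Lemma~\ref{lem:flow}(b), the difference of $|G_n-\tilde G|^2$ and $|\nabla\hat v_n-\nabla v|^2\circ X_n$ tends to zero in $L^1$. For continuous $\eta\ge0$ we get
\[
\iint g\,(\eta\circ X)=\lim_n\iint g_n\,(\eta\circ X_n)\le\int\eta\de\mathfrak m.
\]
So the function $g\circ X^{-1}$ lies below $\mathfrak m$, and hence below its density $\cD$.

Fix a compact set $K\subset\cO$, and let $Y_K$ be the set of $y$ with $\tilde b([0,T],y)\subset K$. Take $\theta$ and $H$ from Proposition~\ref{prop:rel}. On $(0,T)\times Y_K$ set
\[
\theta_n:=\theta(b_n\circ X_n,\tilde b),\qquad H_n:=e_n\circ X_n+\theta_n.
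\]
Then $\theta_n(0)=-e(b_0)$ and $|\partial_t\theta_n|\le C(1+|G_n|+|\tilde G|)$. We may assume that $\theta_n\rightharpoonup\bar\theta$ and $\partial_t\theta_n\rightharpoonup\partial_t\bar\theta$ in $L^2$. By Lemma~\ref{lem:flow}(c), $H_n\rightharpoonup\bar H:=\bar e\circ X+\bar\theta$ in $L^1$.

By \eqref{rel}, the functions
\[
g_n:=\partial_t\theta_n+(\bS_n\circ X_n):\tilde G+\bS(\tilde b):(G_n-\tilde G)-C(1+|\tilde G|)H_n
\]
satisfy the premise of \eqref{minorant}. They converge weakly in $L^1$ on each subset of $(0,T)\times Y_K$ where $\tilde G$ is bounded. Hence
\[
\partial_t\bar\theta+(\bar\bS:\nabla v-\cD)\circ X\le C(1+|\tilde G|)\bar H\qquad\text{a.e.\ in }(0,T)\times Y_K.
\]
Integrating in time and adding \eqref{path}, we arrive at
\[
0\le\bar H(t,y)\le C\int_0^t(1+|\tilde G(\tau,y)|)\bar H(\tau,y)\de\tau.
\]
For a.e.\ $y$ the function $\bar H(\cdot,y)$ is essentially bounded, so Gronwall's lemma gives $\bar H=0$. As $H_n\ge0$, this means $H_n\to0$ in $L^1((0,T)\times Y_K)$. Countably many sets $Y_K$ exhaust $\Omega$ up to a null set. By \eqref{Hprop}, $b_n\circ X_n\to b\circ X$ in measure. Finally, Lemma~\ref{lem:flow}(b) and the preservation of measure give $b_n\to b$ in measure on $(0,T)\times\Omega$.

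\medskip\noindent\textit{Step 7: Conclusion.}
By Vitali's theorem and $|\Omega^n\setminus\Omega|\to0$, we have $e_n\to1_\Omega e(b)$ and $\bS_n\to1_\Omega\bS(b)$ in $L^1$. We can now pass to the limit in the momentum equation and obtain Definition~\ref{def:LH}(i). Property (ii) holds by the definition of $b$. Along a subsequence, the energy in \eqref{EIn} converges at $t=0$ and at a.e.\ time. Weak lower semi-continuity and Fatou's lemma give \eqref{EI} for such times $s<t$. The energy of $(v,b)$ is lower semi-continuous in $t$, by the weak continuity of $v$ and by Fatou's lemma along trajectories. So \eqref{EI} holds for all $t\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For measurable $W\subset(0,T)\times Q_0$, Hypothesis~\ref{hyp2} and \eqref{EIn} give
\[
\iint_W\Lambda(e_n)\le M^{-1}\Big(\iint|\psi_n|+C_M|W|\Big)\le M^{-1}(C+C_M|W|).
\]
Thus $\Lambda(e_n)$ is equi-integrable, and Theorem~\ref{thm:compact} applies.
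\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ws}]
Let $u:=v-\tilde v$. Combine \eqref{EI}, the equation for $v$ tested with $\tilde v$, and the equation for $\tilde v$ tested with $u$. This gives
\[
\int_\Omega\frac12|u|^2+e(b)\,\Big|_0^t+\int_0^t\!\!\int_\Omega\mu|\nabla u|^2+\psi(b)\le\int_0^t\!\!\int_\Omega\bS(b):\nabla\tilde v+\bS(\tilde b):\nabla u-u\otimes u:\nabla\tilde v.
\]
Along the flow of $v$, the derivative of $\tilde b$ is $L(\tilde b)\nabla\tilde v-R(\tilde b)+(u\cdot\nabla)\tilde b$. Hence
\[
\int_\Omega\theta(b,\tilde b)\,\Big|_0^t=\int_0^t\!\!\int_\Omega\dot\theta+\partial_{\tilde b}\theta\cdot(u\cdot\nabla)\tilde b,
\]
with $G=\nabla v$ and $\tilde G=\nabla\tilde v$ in $\dot\theta$. Adding the two relations and using \eqref{Hprop} and \eqref{rel}, we find
\[
\int_\Omega\Big(\frac12|u|^2+H(b,\tilde b)\Big)(t)\le C\int_0^t\!\!\int_\Omega|u|^2+H(b,\tilde b).
\]
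Gronwall's lemma concludes the proof.
\end{proof}

\section{Overview of viscoelastic models}\label{sec:overview}
System \eqref{model} is the case of \eqref{gen} in which $\cO$ is the cone of symmetric positive definite matrices and
\[
L(\bB)G=A\bB+\bB A^T,\qquad A:=G_\skw+\frac\alpha2G_\sym.
\]
For isotropic $e$ the matrix $De(\bB)\bB$ is symmetric, so the identity in \eqref{structure} holds with $\bS=\alpha De(\bB)\bB$. The remaining conditions can be read off from the eigenvalues $\lambda_1,\dots,\lambda_d$ of $\bB$.

\begin{lemma}\label{lem:matrix}
Let $e\ge0$ be smooth and isotropic, and let $R$ be smooth. Suppose that $\psi$ is bounded from below on $\cO$ and bounded on bounded subsets of $\cO$, and that
\[
\tr\bB+|\bS|\le C(1+e),\qquad\tr(\bB^{-1}R)\le C(1+|\psi|).
\]
Then Hypothesis~\ref{hyp1} holds. If moreover $\ln\det\bB_0\in L^1(\Omega)$, then every Leray--Hopf solution has $\tr(\bB^{-1}R(\bB))\in L^1((0,T)\times\Omega)$ for all $T$. It satisfies \eqref{EI} also with $e$ replaced by $e_k:=e-k\ln\det\bB$ and $\psi$ by $De_k:R$, for each $k\in\R$.
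\end{lemma}
\begin{proof}
Along a solution of $\dot\bB=L(\bB)G-R(\bB)$ with $\tr G=0$, we have
\[
\ddt e\le C(1+|G|)(1+e),\qquad\ddt\ln\det\bB=-\tr(\bB^{-1}R).
\]
The first relation keeps $\bB$ bounded. The second then keeps $\det\bB$ away from zero, so the solution is global.

For a Leray--Hopf solution, integrate the second relation along trajectories. The positive part of $\tr(\bB^{-1}R)$ is integrable by assumption. So is the negative part, because $\ln\det\bB\le\tr\bB$. It follows that $\int_\Omega\ln\det\bB\,|_s^t=-\int_s^t\int_\Omega\tr(\bB^{-1}R)$, and we add a multiple of this identity to \eqref{EI}.
\end{proof}

In the theorems below, \emph{admissible data} are data of finite energy with $\ln\det\bB_0\in L^1(\Omega)$. Corollary~\ref{cor:ws} applies in each case.

\section{Oldroyd-B model with regularized energy}
Let $\beta\in(0,1)$ and $\delta>0$. The model of \cite{BBM}, without stress diffusion as in \cite{ALR}, is \eqref{model} with
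\begin{equation}\label{BBMmodel}
\bS=\alpha\big((1-\beta)(\bB-\bI)+\beta(\bB^2-\bB)\big),\qquad R=(\bI+\delta\bB)(\bB-\bI).
\end{equation}
Its total free energy is
\[
\E(v,\bB)=\int_\Omega\frac12|v|^2+(1-\beta)\tr(\bB-\bI-\ln\bB)+\frac\beta2|\bB-\bI|^2\de x.
\]

\begin{theorem}\label{thm:BBM}
Let $d\in\{2,3\}$ and $\alpha\in\R$. For all admissible data, \eqref{model} with \eqref{BBMmodel} has a global Leray--Hopf solution. The tensor $\bB$ is positive definite almost everywhere, and for every $T$
\[
\bB\in L^\infty(0,T;L^2(\Omega))\cap L^3((0,T)\times\Omega),\qquad\bB^{-1}\in L^1((0,T)\times\Omega).
\]
Both equations hold in distributions, and the energy inequality holds for $\E$.
\end{theorem}
\begin{proof}
Take $e=(1-\beta)\tr\bB+\frac\beta2|\bB-\bI|^2$. Then $\alpha De(\bB)\bB$ differs from the stress in \eqref{BBMmodel} by a constant multiple of $\bI$, which does not affect the equations. We have
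\begin{gather*}
\psi=\sum_i(1+\delta\lambda_i)(\lambda_i-1)(1-2\beta+\beta\lambda_i)\ge c|\bB|^3-C\ge c'e^{3/2}-C',\\
\tr(\bB^{-1}R)=\sum_i(1+\delta\lambda_i)(1-\lambda_i^{-1})\le d+\delta\tr\bB.
\end{gather*}
So Lemma~\ref{lem:matrix} applies, and Hypothesis~\ref{hyp2} holds since $3/2>4/3$. Theorem~\ref{thm:main} gives the solution. The bounds on $\bB$ and $\bB^{-1}$ follow from the integrability of $\psi$ and of $\tr(\bB^{-1}R)$. All terms in \eqref{modelB} are then integrable, and Remark~\ref{rem:euler} applies. The inequality for $\E$ is Lemma~\ref{lem:matrix} with $k=1-\beta$.
\end{proof}

\begin{remark}
Subtracting the weak formulation from the energy inequality gives the energy-variational inequality of \cite{ALR} with auxiliary energy $E=\E(v,\bB)$. Every datum considered there for this model thus has an energy-variational solution whose defect vanishes at almost every time.
\end{remark}

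\section{Models between Oldroyd-B and Giesekus}
We now keep the Hookean law $e=\tr\bB$, $\bS=\alpha\bB$, and vary the relaxation.

\begin{theorem}\label{thm:hooke}
Let $\alpha\in\R$, and let $R$ be one of the following.
\begin{enumerate}
\item[(a)] $R=\bB^q-\bB^{q-1}$, with $q>1$ if $d=2$ and $q>4/3$ if $d=3$.
\item[(b)] $R=\nu(\tr\bB)(\bB-\bI)$ with smooth $\nu:[0,\infty)\to(0,\infty)$ such that, as $s\to\infty$, $\nu(s)/\ln s\to\infty$ if $d=2$ and $\nu(s)/s^{1/3}\to\infty$ if $d=3$.
\end{enumerate}
For all admissible data, \eqref{model} has a global Leray--Hopf solution. It obeys the energy inequality for the free energy density $\tr(\bB-\bI-\ln\bB)$, and the equation for $\sqrt\bB$ holds in distributions.
\end{theorem}
\begin{proof}
In case (a), $\psi=\sum_i\lambda_i^{q-1}(\lambda_i-1)\ge ce^q-C$. In case (b), $\psi=\nu(e)(e-d)$. This gives Hypothesis~\ref{hyp2}. Let $R_i$ be the eigenvalue of $R$ belonging to $\lambda_i$. In both cases $|R_i|\le C(1+|\psi|)$, and $R_i\le0$ when $\lambda_i\le1$. Hence $R_i/\lambda_i\le C(1+|\psi|)$, so that Lemma~\ref{lem:matrix} and Theorem~\ref{thm:main} apply. Lemma~\ref{lem:matrix} also shows that $\sum_i|R_i|/\lambda_i$ is integrable.

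Let $\vartheta(\bB)=\sqrt\bB$. In an eigenbasis of $\bB$, the derivative $D\vartheta$ divides the $(i,j)$ entry by $\sqrt{\lambda_i}+\sqrt{\lambda_j}$. Therefore
\[
|D\vartheta\cdot L(\bB)\nabla v|\le C|\sqrt\bB|\,|\nabla v|,\qquad|D\vartheta\cdot R|\le\sum_i\big(|R_i|+|R_i|/\lambda_i\big).
\]
Both bounds are integrable, and Remark~\ref{rem:euler} gives the last assertion.
\end{proof}

In case (b) one may take $\nu=1$ on an arbitrarily long interval. The model then coincides with Oldroyd-B up to any prescribed extension of the polymers. In two dimensions, a rate such as $\ln s\,\ln\ln s$ suffices beyond that point.

\section{Conclusion and Outlook}
Compactness in viscoelastic flow does not require the power of the elastic stress to be integrable. Control of the energy flux is enough. We close with one more application and with the cases that are not reached.

\paragraph{Peterlin model.}
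The version discussed in \cite{ALR} has $\bS=\alpha(\tr\bB)\bB$ and $R=\tr\bB\,((\tr\bB)\bB-\bI)$. Its dissipation is not convex. With $e=\frac12(\tr\bB)^2$ we find
\[
\psi=(\tr\bB)^4-d(\tr\bB)^2,\qquad\tr(\bB^{-1}R)\le d(\tr\bB)^2.
\]
Lemma~\ref{lem:matrix} and Theorem~\ref{thm:main} give global Leray--Hopf solutions for all admissible data, for $d=2,3$. Since $\bB\in L^4$, both equations hold in distributions.

\paragraph{Oldroyd-B model.}
This model satisfies Hypothesis~\ref{hyp1} but not Hypothesis~\ref{hyp2}. Weak-strong uniqueness holds by Corollary~\ref{cor:ws}. Theorem~\ref{thm:compact} gives a Leray--Hopf solution if $\Lambda(\tr\bB_n)$ is equi-integrable. In the plane, a space-time bound for $\tr\bB_n$ in $L(\ln L)^{1+\varepsilon}$ would be enough, whereas the energy provides $L^1$. We do not know how to obtain this bound. The symmetrized Neo--Hookean model of \cite{ALR} also has $\psi\sim e$ and meets the same obstacle. Nor do we know whether the exponent $4/3$ in three dimensions is needed for compactness.

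\appendix
\section*{Appendix}
\subsection*{A: The regularized problem}
Fix $n$ and put $T=n$. Given $u\in\mathcal X:=L^2(0,T;\Ls)$, the field $\hat u=\rho_{1/n}*u$ belongs to $L^2(0,T;C^k)$ for all $k$. Its flow $X_u$ preserves measure and leaves $\Omega^n$ invariant. For $y\in\Omega^n$, let $b_u(\cdot,y)$ solve $\dot b=L(b)(\nabla\hat u\circ X_u)-R(b)$ with initial value $b_0(y)$. By \eqref{structure},
\[
1+e(b_u(t,y))\le(1+e(b_0(y)))\exp\Big(C\int_0^T(1+\|\nabla\hat u\|_{L^\infty})\de\tau\Big).
\]
So the mollified stress
\[
\hat\bS_u(t,x):=\int_{\Omega^n}\rho_{1/n}(x-X_u(t,y))\,\bS(b_u(t,y))\de y
\]
is bounded, uniformly for $u$ in bounded subsets of $\mathcal X$. By continuous dependence for ODEs and dominated convergence, $u\mapsto\hat\bS_u$ is continuous from $\mathcal X$ into $L^2$.

Let $v=\mathcal T(u)$ be the unique solution of the linear problem
\[
\partial_tv=\nabla\cdot(\mu\nabla v+\hat\bS_u-v\otimes\hat u+\bF)\ \text{ in }(\Hs)^*,\qquad v(0)=v_0.
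\]
The map $\mathcal T$ sends bounded sets to bounded subsets of $L^2(0,T;\Hs)\cap H^1(0,T;(\Hs)^*)$. By the Aubin--Lions lemma and uniqueness, it is compact and continuous on $\mathcal X$.

If $u=\lambda v$ with $v=\mathcal T(u)$ and $\lambda\in(0,1]$, the stress terms cancel in the energy balance:
\[
\ddt\Big(\frac\lambda2\|v\|_{L^2}^2+\int_{\Omega^n}e(b_u)\Big)+\lambda\mu\|\nabla v\|_{L^2}^2+\int_{\Omega^n}\psi(b_u)=-\lambda\int_\Omega\bF:\nabla v.
\]
This bounds $\|u\|_{L^2}^2\le\lambda\|v\|_{L^2}^2$ independently of $\lambda$. Schaefer's theorem yields a fixed point of $\mathcal T$. It solves \eqref{approx}, and the identity with $\lambda=1$ is \eqref{EIn}.

\subsection*{B: Relative energy inequality}
We prove Proposition~\ref{prop:rel}. Choose $\sigma\in C_c^\infty(\cO;[0,1])$ with $\sigma=1$ near $K$, and let $K'$ be its support. Set
\[
H(b,\tilde b):=\sigma(b)\Big(e(b)-e(\tilde b)-De(\tilde b)\cdot(b-\tilde b)+k|b-\tilde b|^2\Big)+(1-\sigma(b))(1+e(b))
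\]
and $\theta:=H-e(b)$. Then $\theta=1$ for $b\notin K'$. By Taylor's formula near the diagonal and compactness away from it, we can choose $k$ so large that the large bracket is at least $|b-\tilde b|^2$ on $K'\times K$. Since $|\partial_{\tilde b}\theta|\le C\sigma(b)|b-\tilde b|$, this gives \eqref{Hprop}. It also gives $H\ge c|b-\tilde b|^2$ on $K'\times K$.

Let $V(b):=L(b)\tilde G-R(b)$ and $J:=\partial_bH\cdot V(b)+\partial_{\tilde b}H\cdot V(\tilde b)$. By \eqref{structure},
\begin{equation}\label{Bsplit}
\dot\theta+\bS(b):\tilde G=J+\psi(b)+\partial_b\theta\cdot L(b)(G-\tilde G).
\end{equation}
Near the diagonal,
\[
\partial_bH=De(b)-De(\tilde b)+2k(b-\tilde b),\qquad\partial_{\tilde b}H=-D^2e(\tilde b)(b-\tilde b)-2k(b-\tilde b).
\]
Thus $|\partial_bH|\le C|b-\tilde b|$ and $|\partial_bH+\partial_{\tilde b}H|\le C|b-\tilde b|^2$ on $K'\times K$. On this set we conclude that
\[
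J=\partial_bH\cdot(V(b)-V(\tilde b))+(\partial_bH+\partial_{\tilde b}H)\cdot V(\tilde b)\le C(1+|\tilde G|)H.
\]
For $b\notin K'$ we have $H=1+e(b)$ and $J=\bS(b):\tilde G-\psi(b)$, so the same bound follows from \eqref{structure}.

Finally, $b\mapsto\partial_b\theta(b,\tilde b)\cdot L(b)$ is smooth and compactly supported, and it equals $-De(\tilde b)\cdot L(\tilde b)$ at $b=\tilde b$. Hence
\[
\partial_b\theta\cdot L(b)(G-\tilde G)+\bS(\tilde b):(G-\tilde G)\le CH^{1/2}|G-\tilde G|\le CH+\mu|G-\tilde G|^2.
\]
Inserting these bounds into \eqref{Bsplit} proves \eqref{rel}.\qed

\small
\begin{thebibliography}{99}
\bibitem{ALR} A.~Agosti, R.~Lasarzik, E.~Rocca, Energy-variational solutions for viscoelastic fluid models, \emph{Adv. Nonlinear Anal.} 13 (2024).
\bibitem{BBM} M.~Bathory, M.~Bul\'\i\v cek, J.~M\'alek, Large data existence theory for three-dimensional unsteady flows of rate-type viscoelastic fluids with stress diffusion, \emph{Adv. Nonlinear Anal.} 10 (2021), 501--521.
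\bibitem{BCM} M.~Briane, J.~Casado-D\'\i az, F.~Murat, The div-curl lemma ``trente ans apr\`es'': an extension and an application to the $G$-convergence of unbounded monotone operators, \emph{J. Math. Pures Appl.} 91 (2009), 476--494.
\bibitem{BLL} A.~Brunk, Y.~Lu, M.~Luk\'a\v cov\'a-Medvid'ov\'a, Existence, regularity and weak-strong uniqueness for three-dimensional Peterlin viscoelastic model, \emph{Commun. Math. Sci.} 20 (2022).
\bibitem{BLLM} M.~Bul\'\i\v cek, T.~Los, Y.~Lu, J.~M\'alek, On planar flows of viscoelastic fluids of Giesekus type, \emph{Nonlinearity} 35 (2022).
\bibitem{BLM} M.~Bul\'\i\v cek, T.~Los, J.~M\'alek, On three-dimensional flows of viscoelastic fluids of Giesekus type, \emph{Nonlinearity} 38 (2025).
\bibitem{BLW} M.~Bul\'\i\v cek, T.~Los, J.~Wo\'znicki, On three-dimensional flows of thermo-viscoelastic fluids of Giesekus type, arXiv:2604.27978.
\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.
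\bibitem{CK} P.~Constantin, M.~Kliegl, Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress, \emph{Arch. Ration. Mech. Anal.} 206 (2012), 725--740.
\bibitem{CDL} G.~Crippa, C.~De~Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
\bibitem{Daf} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{DR} J.~Duchon, R.~Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000), 249--255.
\bibitem{ELS} T.~Eiter, R.~Lasarzik, M.~\'Sliwi\'nski, Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics, arXiv:2601.20455.
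\bibitem{HL} X.~Hu, F.~Lin, Global solutions of two-dimensional incompressible viscoelastic flows with discontinuous initial data, \emph{Comm. Pure Appl. Math.} 69 (2016), 372--404.
\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.
\bibitem{LM} P.-L.~Lions, N.~Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, \emph{Chinese Ann. Math. Ser. B} 21 (2000), 131--146.
\bibitem{M11} N.~Masmoudi, Global existence of weak solutions to macroscopic models of polymeric flows, \emph{J. Math. Pures Appl.} 96 (2011), 502--520.
\bibitem{M13} N.~Masmoudi, Global existence of weak solutions to the FENE dumbbell model of polymeric flows, \emph{Invent. Math.} 191 (2013), 427--500.
\bibitem{Tru} N.~S.~Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.
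\bibitem{WXY} Y.~Wang, Z.~Xin, Y.~Yuan, Global weak solutions of incompressible viscoelastic heat-conducting flows, arXiv:2611.38599.
\end{thebibliography}

\end{document}
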